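# Sharp thresholds for global existence in rough parabolic systems and multidimensional rough BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rough a signal can be before the system $du=(\Delta u+f)\,dt+H(x,u)\,d\zeta$, with bounded smooth $H$, can blow up. Solutions are global for every weakly geometric $\alpha$-Hölder rough path with $\alpha\ge1/4$, endpoint included. For every $\alpha<1/4$, an explicit three-component system blows up in finite time from smooth data. For multidimensional backward SDEs with a rough driver, the threshold for the a priori bound is $1/2$. In particular, the $L^\infty$ bound that is missing from the existing multidimensional theory is false in general.

## 1. Introduction

Consider, for $u:[0,T]\times\mathbb R^d\to\mathbb R^N$, the system

$$du=\big(\Delta u+f(x,u,\nabla u)\big)dt+\sum_{i=1}^mH_i(x,u)\,d\zeta^i.\tag{1}$$

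We assume that $H_i\in C_b^\infty$, that $f$ is globally Lipschitz, and that $f(\cdot,0,0)$ is bounded. Finite-dimensional rough differential equations with $C_b^\infty$ vector fields never explode, however rough the driver is. We ask whether the same is true of (1).

### Previous results

**Without a comparison principle.** Gubinelli–Tindel [GT] and Deya–Gubinelli–Tindel [DGT] constructed local solutions of rough heat equations. Deya [D] proved global well-posedness on bounded domains for Hölder exponent $\alpha>1/3$, and raised the case of rougher paths in [D, §2.6]. Hesse–Neamţu [HN] proved an abstract global result, also for $\alpha>1/3$. Vaskouski–Firsau [VF] study mild solutions for fractional noise with Hurst index above $1/4$. We have not compared their assumptions on the coefficients with ours. Exponents $\alpha\le1/4$ lie outside the range of all these results.

**Scalar equations.** For $N=1$, comparison gives global bounds at every regularity. See Diehl–Friz [DF] and, for space-time noise in the full subcritical regime, Esquivel–Schwarzfischer [ES].

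**Backward SDEs.** The scalar rough BSDE was solved in [DF], and Young drivers were treated in [DZ]. For vector-valued equations, Liang–Tang [LT] need small data, diagonal structure or linearity. Friz–Song–Zhang–Zhang [FSZZ] prove well-posedness conditionally on an a priori $L^\infty$ bound, which they call "the single missing ingredient in the multidimensional theory".

### New results

Write $\|\cdot\|$ for the supremum norm. Let $E$ be the space of functions $\mathbb R^d\to\mathbb R^N$ that are bounded and uniformly continuous together with their gradients. It contains all periodic $C^1$ functions. Put

$$\|u\|_1=\|u\|+\|\nabla u\|,\qquad \|u\|_{7/4}=\|u\|_1+[\nabla u]_{C^{3/4}}.$$

"Rough path" always means weakly geometric rough path. We write $\zeta^n\to\zeta$ for uniform convergence of all levels with bounded Hölder rough path norms. Solutions are defined in Section 2. For Lipschitz drivers they are the usual mild solutions.

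**Theorem 1 (global existence).** *Let $\zeta$ be a $1/4$-Hölder rough path on $[0,T]$ of norm at most $K$. For every $u_0\in E$, equation (1) has a unique solution $u\in C([0,T];E)$. It depends continuously on $(u_0,\zeta)$, and*

$$\sup_{t\le T}\|u_t\|_1\le C\,(1+\|u_0\|_{7/4}),\qquad C=C(f,H,K,T).\tag{2}$$

By Lyons' extension theorem this covers every $\alpha\ge1/4$. It therefore applies to fractional Brownian motion with any Hurst index above $1/4$, lifted as in [CQ], with one exceptional null set for all $u_0,f,H,T$.

**Theorem 2 (blow-up).** *For every $\alpha\in(0,1/4)$ there are $T_*<\infty$, an $\alpha$-Hölder rough path $\zeta$ on $[0,T_*]$, and smooth initial data on $\mathbb R/2\pi\mathbb Z$ with the following property. On each $[0,T']$ with $T'<T_*$, $\zeta$ is the canonical lift of a Lipschitz path, and the solution $u=(a,b,w)$ of*

$$\begin{aligned}
da&=a_{xx}\,dt+\sin w\cos b\,d\zeta^2,\\
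db&=b_{xx}\,dt+\sin w\cos a\,d\zeta^1,\\
dw&=w_{xx}\,dt+\cos a\,d\zeta^1+\cos b\,d\zeta^2
\end{aligned}\tag{3}$$

*satisfies $\limsup_{t\uparrow T_*}\|u_t\|=\infty$.*

Thus **global existence holds for all systems (1) and all $\alpha$-Hölder rough paths if and only if $\alpha\ge1/4$.**

Next, in the augmented filtration of a Brownian motion $W$, consider the $\mathbb R^N$-valued equation

$$Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+\int_t^TH(Y_r)\,d\zeta_r-\int_t^TZ_r\,dW_r.\tag{4}$$

Here $\xi\in L^\infty$ and $H\in C_b^\infty$. The generator $f$ is progressively measurable and uniformly Lipschitz in $(y,z)$, and $f(\cdot,0,0)$ is bounded. For Lipschitz $\zeta$ there is a unique square-integrable solution [PP], and $Y$ is bounded by the standard conditional energy estimate.

**Theorem 3 (backward SDEs).**

*(a) If $\zeta$ is Lipschitz with $1/2$-Hölder rough path norm at most $K$, then $\sup_t\|Y_t\|_{L^\infty}\le C(f,H,K,T)(1+\|\xi\|_{L^\infty})$.*

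*(b) Let $N=2$, $T=1$, $f=0$, $H_1(y)=(0,\cos y^1)$ and $H_2(y)=(\cos y^2,0)$. There are $\xi\in L^\infty$ and a deterministic $\zeta$ such that:*

- *$\zeta$ is an $\alpha$-Hölder rough path for every $\alpha<1/2$, and is the canonical lift of a Lipschitz path on each $[t,1]$ with $t>0$;*
- *the unique solution on $(0,1]$ satisfies $\limsup_{t\downarrow0}|Y_t|=\infty$ almost surely.*

*Hence (4) has no bounded solution on $[0,1]$, and the analogue of (a) fails for every $\alpha<1/2$.*

The drivers in both counterexamples are specially constructed. We make no claim about blow-up for typical random signals, or for (1) with $N=2$.

### Method

The starting point is the idea of Diehl and Friz [DF]. Conjugating by the flow of $H\,d\zeta$ (the Doss–Sussmann transformation) replaces the rough term by a quadratic gradient term. Restarting the flow on short intervals keeps the coefficient of that term small. They then conclude by scalar comparison, which systems do not have.

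We instead restart at the solution-dependent scale $h=G^{-2}$, where $G$ bounds the gradient. The part of the transformed equation that is linear in $\zeta$ is summed by a sewing argument of the type used in [GT, D]. The remainder is $O(h^{2\alpha})$ per step, which amounts to a drift of size $G^{2-4\alpha}$. This is at most linear exactly when $\alpha\ge1/4$. Theorem 2 shows that such a drift really occurs. Solution-dependent scales are also used for a priori bounds in [CFW].

## 2. Preliminaries

Let $P_t=e^{t\Delta}$ and $\zeta_{s,t}=\zeta_t-\zeta_s$. We use the standard heat kernel bounds

$$\|\Delta P_tg\|\lesssim\min\{t^{-1}\|g\|,\ t^{-1/2}\|g\|_1,\ t^{-1/8}\|g\|_{7/4}\}\qquad(t>0),$$

$$\|P_tg\|_1\lesssim t^{-1/2}\|g\|,\qquad\|P_tg\|_{7/4}\lesssim t^{-7/8}\|g\|\qquad(0<t\le T).$$

**Rough flows.** Let $\zeta$ be an $\alpha$-Hölder rough path of norm at most $K$, with $0<\alpha\le1/2$. Let $\phi_{s,t}(x,\cdot)$ be the flow of $dy=H(x,y)\,d\zeta$, and let $\psi_{s,t}(x,\cdot)$ be its inverse. We use the following facts from [FV, Chapters 8, 10, 11].

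- There are Lipschitz paths $\zeta^n\to\zeta$ with rough path norms $\lesssim K$.
- For each $k$, the maps $\phi_{s,t}-y$ and $\psi_{s,t}-y$ are bounded in $C_b^k(\mathbb R^{d+N})$ and continuous in $(s,t)$. They converge in $C_b^k$, uniformly in $(s,t)$, when $\zeta^n\to\zeta$.
- For each $k$,

$$\|\phi_{s,t}-y-H\zeta_{s,t}\|_{C_b^k}+\|\psi_{s,t}-y+H\zeta_{s,t}\|_{C_b^k}\lesssim|t-s|^{2\alpha}.\tag{5}$$

The constants depend only on $k,\alpha,H,K,T$. Estimate (5) is the first-order Euler estimate for the flow together with its derivatives, with time reversed for $\psi$. Uniformity in $(x,y)$ follows from translation invariance of the $C_b^k$ norms, as in [DF, Appendix B].

**The transformation.** Put $U_t(x)=(x,u_t(x))$ and

$$D^2F(U)[\nabla U,\nabla U]=\sum_jD^2F(U)[\partial_jU,\partial_jU].$$

For Lipschitz $\zeta$, equation (1) has a unique global mild solution in $E$. Its right-hand side is bounded, so it lies in $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$ and the chain rule applies. Since $\partial_r\psi_{s,r}+\partial_y\psi_{s,r}H\dot\zeta_r=0$, we obtain

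$$\begin{aligned}
\psi_{s,t}(U_t)&=P_{t-s}u_s+\int_s^tP_{t-r}\,q_{s,r}\,dr,\\
q_{s,r}&=\partial_y\psi_{s,r}(U_r)f(U_r,\nabla u_r)-D^2\psi_{s,r}(U_r)[\nabla U_r,\nabla U_r].
\end{aligned}\tag{6}$$

For a rough driver, we call $u\in C([0,T];E)$ a *solution* if (6) holds with $s=0$. In terms of $v_t=\psi_{0,t}(U_t)$, this reads

$$v_t=P_tu_0+\int_0^tP_{t-r}Q_r(v_r)\,dr.\tag{7}$$

The maps $Q_r:E\to BUC$ are bounded and Lipschitz on bounded sets, uniformly in $r$ and in drivers of norm at most $K$. They converge uniformly on bounded sets when $\zeta^n\to\zeta$. The contraction principle and the singular Gronwall lemma therefore give, for every $\alpha$:

- uniqueness of solutions;
- existence, with a bound, on an interval whose length is uniform over bounded sets of $u_0\in E$;
- *stability*: if solutions $u^n$ are bounded in $C([0,T];E)$ and their data and drivers converge, then $u^n$ converges in $C([0,T];E)$ to a solution.

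Both counterexamples use drivers of the following kind.

**Lemma 4.** *Let $\zeta:[0,T]\to\mathbb R^2$ vanish outside a union of disjoint open subintervals of $(0,T)$. Suppose that on the closure of each interval $\zeta$ is Lipschitz, takes values in one coordinate axis, and has $\beta$-Hölder constant at most $K$. Then $\exp(-\zeta_s)\otimes\exp(\zeta_t)$ defines a $\beta$-Hölder rough path of norm $\lesssim K$. It is the canonical lift on any time interval that meets only finitely many of the subintervals.*

*Proof.* A path along a line has the exponential of its increment as its signature. So every complete excursion has trivial signature, which gives the last claim.

If $s,t$ lie in one subinterval, the group increment is $\exp(\zeta_{s,t})$. Otherwise $\zeta$ has a zero in $[s,t]$, and the homogeneous norm of the increment is $\lesssim|\zeta_s|+|\zeta_t|\le2K|t-s|^\beta$. ∎

Such a path is also geometric in the strong sense for every exponent below $\beta$.

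## 3. Proof of Theorem 1

We first prove (2) for Lipschitz $\zeta$. Implicit constants depend only on $f,H,K,T$ and the dimensions. Define

$$G(t)=1+\|u_0\|_{7/4}+\sup_{r\le t}\|u_r\|_1.$$

Fix $t_*\le T$ and put $G=G(t_*)$ and $h=G^{-2}$. For $0\le s<t\le t_*$, write $\ell=t-s$ and

$$I_{s,t}=u_t-P_\ell u_s,\qquad R_{s,t}=I_{s,t}-\int_s^tP_{t-r}H(U_s)\,d\zeta_r.$$

Integration by parts gives

$$\int_s^tP_{t-r}g_r\,d\zeta_r=P_\ell g_s\,\zeta_{s,t}+\int_s^t\big(P_{t-r}\partial_rg_r-\Delta P_{t-r}g_r\big)\zeta_{r,t}\,dr.$$

Since $(t-r)^{-3/4}$ is integrable,

$$\Big\|\int_s^tP_{t-r}g_r\,d\zeta_r\Big\|\lesssim\ell^{1/4}\Big(\|g_s\|+\int_s^t\|\partial_rg_r\|\,dr\Big).\tag{8}$$

### Step 1: intervals of length $\ell\le h$

Here $G^2\ell\le1$. By (5), $\|q_{s,r}\|\lesssim G+G^2\ell^{1/4}$ and $\|\psi_{s,t}-y\|_{C_b^1}\lesssim\ell^{1/4}$. Hence (6) gives

$$\|I_{s,t}\|\lesssim\ell^{1/4},\qquad\|\nabla I_{s,t}\|\lesssim G\ell^{1/4}.\tag{9}$$

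Inserting the full expansion (5) into (6) gives, in supremum norm,

$$I_{s,t}=H(U_t)\zeta_{s,t}+\int_s^tP_{t-r}\big(D^2H(U_r)[\nabla U_r,\nabla U_r]\big)\zeta_{s,r}\,dr+O(\ell^{1/2}).$$

Indeed, the error is $\lesssim\ell^{1/2}+G\ell+G^2\ell^{3/2}$.

Let $\bar U_r=(x,P_{r-s}u_s)$. By (9), replacing $U$ with $\bar U$ on the right costs $O(\ell^{1/2}+G^2\ell^{3/2})=O(\ell^{1/2})$. Moreover,

$$\partial_r\big(P_{t-r}H(\bar U_r)\big)=-P_{t-r}\big(D^2H(\bar U_r)[\nabla\bar U_r,\nabla\bar U_r]\big).$$

The two main terms therefore combine by integration by parts:

$$I_{s,t}=\int_s^tP_{t-r}H(\bar U_r)\,d\zeta_r+O(\ell^{1/2}).$$

Set

$$\mu(\ell)=\sup_{s\le t_*}\int_0^\ell\|\Delta P_\rho u_s\|\,d\rho.$$

For $\ell\le h$ we have $\mu(\ell)\lesssim G\ell^{1/2}\le1$. Applying (8) to $g_r=H(\bar U_r)-H(U_s)$ yields

$$\|R_{s,t}\|\lesssim\ell^{1/2}+\ell^{1/4}\big(1\wedge\mu(\ell)\big)\qquad(\ell\le h).\tag{10}$$

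### Step 2: time regularity

Define the finite number

$$B=G+\sup\{\|R_{s,t}\|/(t-s):\ 0\le s<t\le t_*,\ t-s>h\},$$

with $\sup\emptyset=0$. By (8) and (9), for all $s<t\le t_*$,

$$\|I_{s,t}\|\lesssim\ell^{1/4}+B\ell\lesssim\ell^{1/4}+B\ell^{7/8}.\tag{11}$$

Given $t_0\le t$ and $\rho>0$, put $s_j=\max\{t_0,\ t-(2^j-1)\rho\}$. Then $s_j-s_{j+1}\le2^j\rho$, and telescoping gives

$$u_t=P_{t-t_0}u_{t_0}+\sum_{j\ge0:\ s_j>t_0}P_{(2^j-1)\rho}\,I_{s_{j+1},s_j}.\tag{12}$$

Take $t_0=0$ and apply $\Delta P_\rho$. Using (11),

$$\|\Delta P_\rho u_t\|\lesssim G\rho^{-1/8}+\sum_{j\ge0}\big((2^j\rho)^{-3/4}+B(2^j\rho)^{-1/8}\big)\lesssim\rho^{-3/4}+B\rho^{-1/8}.$$

Integrate in $\rho$ and use $\|u_t-u_s\|\le\|I_{s,t}\|+\mu(\ell)$ to get

$$\mu(\ell)+\|u_t-u_s\|\lesssim\ell^{1/4}+B\ell^{7/8}.$$

Since $1\wedge z\le z^{7/8}$ for $z\ge0$, it follows that

$$\ell^{1/4}\Big(1\wedge\big(\mu(\ell)+\|u_t-u_s\|\big)\Big)\lesssim\omega(\ell):=\ell^{1/2}+B^{7/8}\ell^{65/64}.\tag{13}$$

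### Step 3: sewing down to scale $h$

Let $t'$ be the midpoint of $[s,t]$. Then

$$R_{s,t}=P_{t-t'}R_{s,t'}+R_{t',t}+\int_{t'}^tP_{t-r}\big(H(U_{t'})-H(U_s)\big)d\zeta_r.$$

Because $H$ is bounded and Lipschitz, (8) and (13) bound the last term by $C\omega(\ell)$. By (10) and (13), we also have $\|R_{s,t}\|\lesssim\omega(\ell)$ when $\ell\le h$.

For $\ell>h$, bisect $n$ times, where $h/2<2^{-n}\ell\le h$. With $\ell_j=2^{-j}\ell$, this gives

$$\frac{\|R_{s,t}\|}{\ell}\lesssim\sum_{j=0}^n\frac{\omega(\ell_j)}{\ell_j}=\sum_{j=0}^n\big(\ell_j^{-1/2}+B^{7/8}\ell_j^{1/64}\big)\lesssim G+B^{7/8}.$$

Thus $B\lesssim G+B^{7/8}$. Since $G\ge1$, we conclude that $B\lesssim G$. By (11),

$$\|I_{s,t}\|\lesssim\ell^{1/4}+G\ell\qquad(0\le s<t\le t_*).\tag{14}$$

### Step 4: the gradient bound

Let $t_0\le t\le t_*\le t_0+\theta$, and use (12) with $\rho=h$. By (9), the term $j=0$ has $\|\cdot\|_1$-norm $\lesssim Gh^{1/4}=G^{1/2}$.

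A term with $j\ge1$ occurs only if $2^jh\le2\theta$. By (14), its $\|\cdot\|_1$-norm is $\lesssim(2^jh)^{-1/4}+G(2^jh)^{1/2}$. Summing over $j$ and taking the supremum over $t$,

$$G(t_*)\le G(t_0)+C\,G(t_*)^{1/2}+C\theta^{1/2}G(t_*).$$

Fix $\theta$ with $C\theta^{1/2}\le1/2$. This choice does not depend on $u$, and it gives $G(t_*)\lesssim G(t_0)$. Iterating $\lceil T/\theta\rceil$ times proves (2) for Lipschitz drivers.

### Step 5: general data and drivers

Suppose $\|u_0\|_1\le A$ and $\zeta$ is Lipschitz. The local theory for (7) bounds $v$ in $E$ on an interval $[0,t_A]$ with $t_A>0$. Since $t^{-7/8}$ is integrable, (7) also bounds $\|v_{t_A}\|_{7/4}$, and hence $\|u_{t_A}\|_{7/4}$. Applying (2) from time $t_A$ gives

$$\sup_{t\le T}\|u_t\|_1\le C(A,f,H,K,T).$$

Now approximate a general rough path by Lipschitz paths. Stability gives a solution on $[0,T]$, and both bounds pass to the limit. Stability then also gives continuous dependence. Uniqueness was noted in Section 2. ∎

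## 4. Proof of Theorem 2

Fix $\delta\in(0,1/2)$ such that

$$\beta:=\frac{1-\delta}{4+4\delta}>\alpha.$$

Fix $\tau=10^{-4}$ and an integer $n\ge4$ with $1/n<\delta/2$. In this section, constants depend only on these choices.

Call a triple $(a_0,b_0,w_0)$ of smooth $p$-periodic functions *$(G,p)$-admissible* if $1\le p\le G^{\delta/4}$ and

$$\|a_0'\|=G,\qquad\|a_0^{(j)}\|\le G\ \ (j=2,3,4),\qquad\|b_0'\|\le G,\qquad\|w_0'\|\le G^{1/2}.$$

The next lemma converts a large gradient of $a$ into a much larger gradient of $b$.

**Lemma 5.** *There are $G_*,C,c>0$ with the following property. Let $G\ge G_*$, and let the initial data be $(G,p)$-admissible with $\|w_0\|\le1/2$. Put $\varepsilon=G^{-(1-\delta)/2}$, and choose $\Omega\in[G^{2+\delta},2G^{2+\delta}]$ with $\Omega\tau\in2\pi\mathbb Z$. Solve (3) on $[0,2\tau]$ with*

$$\zeta^1_t=z(t):=\varepsilon\sin(\Omega t)\,\mathbf 1_{\{t\le\tau\}},\qquad\zeta^2=0.$$

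*Then:*

1. *$\|w(2\tau)\|\le\|w_0\|+C\varepsilon$;*
2. *$\operatorname{osc}b(2\tau)\ge c\,G^{1+\delta}$;*
3. *for some $\Lambda\ge2$ and $G'\ge G^{1+\delta/2}$, the triple $x\mapsto(b,a,w)(2\tau,x/\Lambda)$ is $(G',\Lambda p)$-admissible.*

*Proof.* We take $G$ large throughout and put $S=\varepsilon^2G^2=G^{1+\delta}$. Since $a(t)=P_ta_0$, the spatial derivatives of $a$ of orders $1$ to $4$ are bounded by $G$.

**The component $w$.** Let $g=\cos a$ and $q=(\partial_t-\partial_x^2)g=a_x^2\cos a$. Then

$$\|\partial_tg\|+\|\partial_t^2g\|\lesssim G^2,\qquad\|\partial_xq\|+\|\partial_tq\|\lesssim G^3.$$

Define $JF(t)=\int_0^te^{i\Omega s}P_{t-s}F(s)\,ds$. For $t\le\tau$, Duhamel's formula gives

$$w(t)-P_tw_0=\varepsilon\Omega\operatorname{Re}Jg(t)=z(t)g(t)-\varepsilon\operatorname{Im}Jq(t).\tag{15}$$

Differentiating $e^{i\Omega s}P_{t-s}F(s)$ in $s$ shows that

$$JF(t)=(i\Omega-\partial_x^2)^{-1}\big[e^{i\Omega t}F(t)-P_tF(0)-J(\partial_tF)(t)\big].\tag{16}$$

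The resolvent is convolution on $\mathbb R$ with $e^{-\sqrt{i\Omega}|x|}/(2\sqrt{i\Omega})$, whose $L^1$ norm is $\sqrt2/\Omega$. Applying (16) twice to $g$ gives

$$\|Jg\|\lesssim\Omega^{-1}+G^2\Omega^{-2}\lesssim\Omega^{-1}.$$

Applying it once to $q$, and using $\|\partial_xJF\|\lesssim\sup_s\|F(s)\|$, gives

$$\|\partial_xJq\|\lesssim G^3/\Omega\le G^{1-\delta}.$$

Note that $\varepsilon G^{1-\delta}=G^{(1-\delta)/2}$. So (15) yields

$$\|w\|\le\|w_0\|+C\varepsilon\le1,\qquad\|w_x+z\,a_x\sin a\|\le2G^{1/2}.\tag{17}$$

These bounds persist on $[\tau,2\tau]$, where $z=0$ and $w$ solves the heat equation. This proves claim 1.

**The component $b$.** The rough terms cancel in the identity

$$(\partial_t-\partial_x^2)(b+\cos w)=w_x^2\cos w.\tag{18}$$

By (17), $w_x^2=z^2a_x^2\sin^2a+O(G^{1+\delta/2})$. Hence

$$b(2\tau)=P_{2\tau}b_0+\Theta+O(G^{1+\delta/2}),\tag{19}$$

where

$$\Theta=\int_0^\tau z(s)^2\,P_{2\tau-s}\big[a_x^2\sin^2a\,\cos w\big](s)\,ds.$$

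For $s\le\tau$ we have $|a_x(s,y)-a_0'(x)|\le G(|y-x|+s)$. The heat kernel at any time up to $2\tau$ has first absolute moment at most $2\sqrt\tau$. Therefore

$$\big|P_{2\tau-s}[a_x(s)^2](x)-a_0'(x)^2\big|\le2G^2(2\sqrt\tau+\tau)\le G^2/20.\tag{20}$$

By periodicity there are points $x_0,x_1$ with $a_0'(x_0)=0$ and $|a_0'(x_1)|=G$. Since $\int_0^\tau z^2=\tau\varepsilon^2/2$, estimate (20) gives

$$\Theta(x_0)\le\tau S/40.$$

At $x_1$ we use $\cos w\ge1/2$ and the identity

$$a_x^2\sin^2a=\tfrac12a_x^2-\tfrac14(a_x\sin2a)_x+\tfrac14a_{xx}\sin2a.$$

As $2\tau-s\ge\tau$, the last two terms are $O(G)$ after applying $P_{2\tau-s}$. Together with (20), this gives

$$\Theta(x_1)\ge\frac{\tau\varepsilon^2}{4}\Big(\frac{19}{40}G^2-CG\Big)\ge\tau S/10.$$

Finally, $\operatorname{osc}P_{2\tau}b_0\le pG\le G^{1+\delta/4}$. Claim 2 now follows from (19).

**Rescaling.** Let $\gamma=b_x(2\tau)$ and $\Gamma=\|\gamma\|$. By claim 2, $\Gamma\ge cS/p$.

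By (17) and (18), $\|b(\tau)-P_\tau b_0\|\lesssim S$. Since $b(2\tau)=P_\tau b(\tau)$, heat smoothing gives

$$\|\gamma^{(n)}\|\lesssim G+S\lesssim p\Gamma.$$

The Landau–Kolmogorov inequality $\|\gamma^{(j)}\|\lesssim\|\gamma\|^{1-j/n}\|\gamma^{(n)}\|^{j/n}$ then gives

$$\|\gamma^{(j)}\|\le\Lambda^j\Gamma\quad(j=1,2,3),\qquad\Lambda:=C_1p^{1/n},$$

for a constant $C_1\ge2$. Put $G'=\Gamma/\Lambda$. The first derivative of $b(2\tau,\cdot/\Lambda)$ has norm exactly $G'$, and its next three derivatives are bounded by $G'$.

Because $p\le G^{\delta/4}$ and $n\ge4$, we have $G'\gtrsim G^{1+\delta-5\delta/16}$. So $G'\ge G^{1+\delta/2}$ for large $G$. Because $1/n<\delta/2$,

$$\Lambda p\le C_1G^{(1+1/n)\delta/4}\le(G')^{\delta/4}.$$

The rescaled $a$ has gradient at most $G/\Lambda\le G'$. By (17), the rescaled $w$ has gradient at most $2G^{1/2}/\Lambda\le(G')^{1/2}$. This proves claim 3. ∎

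### Iteration

System (3) is invariant under parabolic rescaling, with the corresponding time change of $\zeta$. It is also invariant under exchanging $(a,\zeta^1)$ with $(b,\zeta^2)$.

Start from $(G_0\sin x,0,0)$ with $p_0=2\pi$. Choose $G_0\ge G_*$ so large that this triple is $(G_0,p_0)$-admissible and

$$C\sum_{k\ge0}G_0^{-(1+\delta/2)^k(1-\delta)/2}\le\tfrac12.$$

Apply Lemma 5 repeatedly, exchanging the roles of $a$ and $b$ each time. We obtain parameters

$$G_k\ge G_0^{(1+\delta/2)^k},\qquad2^k\le\lambda_k:=p_k/2\pi\le G_k^{\delta/4}.$$

Claim 1 and the choice of $G_0$ keep $\|w\|\le1/2$ at the start of every stage.

In the original variables, stage $k$ lasts $2\tau\lambda_k^{-2}$. So the total time $T_*$ is finite. During stage $k$ the driver moves along one coordinate axis, and it starts and ends at $0$. Its amplitude is $\varepsilon_k$ and its frequency is $\Omega_k\lambda_k^2\le2G_k^{2+2\delta}$. Its $\beta$-Hölder constant on that stage is therefore at most

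$$2\varepsilon_k(\Omega_k\lambda_k^2)^\beta\le4\,G_k^{-(1-\delta)/2+(2+2\delta)\beta}=4.$$

Set $\zeta_{T_*}=0$. By Lemma 4, $\zeta$ is a $\beta$-Hölder rough path on $[0,T_*]$ of the required kind, and hence an $\alpha$-Hölder one. By claim 2, at the end of stage $k$ we have $\|u\|\ge\frac c2G_k^{1+\delta}$, which tends to infinity. ∎

## 5. Proof of Theorem 3

Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$.

### Part (a)

Let $M(t)=1+\sup_{r\ge t}\|Y_r\|_{L^\infty}$. Fix $t_0$ and put $M=M(t_0)$. Take $t_0\le s<t\le T$ with $\ell=t-s\le c/M^2$, where $c>0$ is a small constant to be chosen.

For $r\in[s,t]$, let $\chi_r$ be the flow of $dy=-H(y)\,d\zeta$ from time $r$ to time $t$. Then $\partial_r\chi_r=D\chi_rH\dot\zeta_r$, and $\|\chi_r-\mathrm{id}\|_{C_b^2}\lesssim\ell^{1/2}$ by (5). The process $V_r=\chi_r(Y_r)$ satisfies $V_t=Y_t$, $|V|\lesssim M$ and

$$dV=\big(-D\chi\,f+\tfrac12D^2\chi[Z,Z]\big)dr+D\chi\,Z\,dW.$$

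For small $c$, Itô's formula for $|V|^2$ gives

$$|V_s|^2+\tfrac12\mathbb E_s\int_s^t|Z|^2dr\le\|Y_t\|_{L^\infty}^2+C\,\mathbb E_s\int_s^tM\big(M+|Z|+\ell^{1/2}|Z|^2\big)dr.$$

Choose $c$ so that $C\sqrt c\le1/4$, and use $CM|Z|\le\frac14|Z|^2+C^2M^2$. All terms in $Z$ are then absorbed on the left. Since $|Y_s|^2\le|V_s|^2+CM\ell^{1/2}$, we obtain

$$\|Y_s\|_{L^\infty}^2\le\|Y_t\|_{L^\infty}^2+C.$$

An interval $[t_0,t_1]$ of length at most $\theta$ needs at most $1+\theta M^2/c$ such steps. Thus

$$M(t_0)^2\le CM(t_1)^2+C\theta M(t_0)^2.$$

Fix $\theta$ with $C\theta\le1/2$ and iterate backwards from $T$. ∎

### Part (b)

On each of a sequence of intervals, one component will be a random walk synchronised with the oscillations of $\zeta$. This produces a large drift in the other component. We use one scalar component of $W$, again denoted $W$.

**The driver.** For $k\ge1$ put

$$J_k=\Big[\frac1{k+1},\frac1k\Big],\qquad n_k=4^k,\qquad M_k=2^{k+1},\qquad\varepsilon_k=8\pi\,2^{-k}.$$

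Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Divide $J_k$ into $1+5n_k$ equal slots: an initial slot, followed by $n_k$ blocks of five slots.

In each block, $\zeta^{i(k)}$ rises linearly from $0$ to $\varepsilon_k$ in slot 2, stays constant in slot 3, and falls linearly to $0$ in slot 4. It vanishes elsewhere on $J_k$. The other component vanishes on all of $J_k$. Set $\zeta_0=0$.

The $\alpha$-Hölder constant on $J_k$ is $\lesssim2^{-k}(k^24^k)^\alpha$. This is bounded in $k$ for every $\alpha<1/2$, so Lemma 4 applies.

**The walks.** For $\sigma\in\{-1,0,1\}$, run on $J_k$ a simple random walk started at $0$ and stopped at $\pm M_k$. It takes two steps per block:

- in slots 1 and 3 if $\sigma=-1$;
- in slots 1 and 5 if $\sigma=0$;
- in slots 3 and 5 if $\sigma=1$.

Each step is the sign of the increment of $W$ over its slot, interpolated within the slot by conditional expectation. Let $X^{k,\sigma}$ be $\pi$ times this continuous martingale.

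Since $M_k$ is even, stopping can occur only at the second step of a block. Let $\nu_{k,\sigma}\le n_k$ be the number of blocks in which the walk moves. The joint law of $\nu_{k,\sigma}$ and the endpoint does not depend on $\sigma$. By Kolmogorov's inequality, the probability of reaching $\pm M_k$ is at most $2n_k/M_k^2=1/2$. Hence $\mathbb E\nu_{k,\sigma}\ge n_k/2$, and

$$D_k:=2\varepsilon_k\,\mathbb E\nu_{k,\sigma}\ge\varepsilon_kn_k=2\pi M_{k+1}.\tag{21}$$

In a block where the walk moves, the values of $\cos X^{k,\sigma}$ on slots 2 and 4 are $(-1,1)$, $(-1,-1)$ and $(1,-1)$ for $\sigma=-1,0,1$ respectively. After stopping they are $(1,1)$. Therefore

$$\int_{J_k}\cos X^{k,\sigma}\,d\zeta^{i(k)}=2\sigma\varepsilon_k\nu_{k,\sigma}.\tag{22}$$

**Choice of $\sigma$.** From the increment of $W$ over the initial slot of $J_k$, form a uniform variable $\eta_k$ on $[0,1]$. We want random variables satisfying

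$$\xi_k=X^{k,\sigma_k}_{1/k},\qquad\sigma_k=\operatorname{sgn}(\xi_{k+1})\,\mathbf 1\{\eta_k\le|\xi_{k+1}|/D_k\}.\tag{23}$$

By (21), every possible value of $|\xi_{k+1}|/D_k$ is at most $1/2$. So $\eta_j>1/2$ forces $\sigma_j=0$, whatever $\xi_{j+1}$ is. Almost surely this happens for infinitely many $j$.

Starting from any such $j\ge k$ and applying (23) for $j,j-1,\dots,k$ defines $(\sigma_k,\xi_k)$, and the result does not depend on $j$. This is coupling from the past in the sense of Propp and Wilson [PW].

By construction, $\sigma_k$ is known at the end of the initial slot of $J_k$, and $\xi_k$ is $\mathcal F_{1/k}$-measurable. Hence $X^k:=X^{k,\sigma_k}$ is a bounded martingale on $J_k$. By (22) and (23),

$$\mathbb E_{1/(k+1)}\int_{J_k}\cos X^k\,d\zeta^{i(k)}=D_k\,\mathbb E_{1/(k+1)}\sigma_k=\xi_{k+1}.\tag{24}$$

**The solution.** For $t\in J_k$ and $i=i(k)$, define

$$Y^i_t=X^k_t,\qquad Y^{3-i}_t=\mathbb E_t\int_t^{1/k}\cos X^k_r\,d\zeta^i_r.$$

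The pair $(Y^i,Y^{3-i})$ equals $(\xi_k,0)$ at the right endpoint of $J_k$. By (24), it equals $(0,\xi_{k+1})$ at the left endpoint. Since $i(k)$ alternates, the pieces join continuously.

By martingale representation, $Y$ solves (4) on every $[t,1]$ with $t>0$, with terminal value $\xi=(\xi_1,0)$ and $|\xi|\le4\pi$. On these intervals the generator is Lipschitz, so $Y$ is the unique square-integrable solution.

**Unboundedness.** The conditional law of $\xi_k$ given $\mathcal F_{1/(k+1)}$ is deterministic, so the $\xi_k$ are independent. Also

$$|\xi_k|\le2\pi\,2^k,\qquad\mathbb E\xi_k^2=2\pi^2\,\mathbb E\nu_{k,0}\ge\pi^24^k.$$

It follows that $\mathbb P(|\xi_k|\ge\pi2^{k-1})\ge3/16$. Since $|Y_{1/k}|=|\xi_k|$, the second Borel–Cantelli lemma gives $\limsup_{t\downarrow0}|Y_t|=\infty$ almost surely.

A bounded solution on $[0,1]$ would have a bounded martingale part on each $[t,1]$, and would therefore coincide there with $Y$. So no bounded solution exists.

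Finally, by Lemma 4 the Lipschitz drivers $\zeta\mathbf 1_{[1/k,1]}$ have uniformly bounded $\alpha$-Hölder rough path norms for each $\alpha<1/2$. Their solutions with terminal value $\xi$ agree with $Y$ on $[1/k,1]$, and so have $L^\infty$ norm at least $\pi2^k$. Thus the analogue of (a) fails for every $\alpha<1/2$. ∎
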